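\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\ai}{\text{I}}
\newcommand{\ait}{\text{II}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\text{W}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Zero-Free Sectors for\\ Multi-indexed Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-indexed Laguerre and Jacobi systems are regular because their
denominator polynomials have no zeros on a real interval. This interval is
enlarged here to an explicit complex domain. In the Laguerre case the
denominator has no zeros in the sector $|\arg\eta|<\pi/v$, where the integer
$v$ is read off from the index set, and the $n$-th multi-indexed polynomial
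has no zeros there except its $n$ nodes. The angle is optimal for
\emph{every} index set. In the Jacobi case we find the exact angles at both
end points, and a zero-free lens whose angle is optimal within a factor of two.
The method also gives explicit parameter ranges in which the multi-indexed
Wilson and Askey-Wilson polynomials are orthogonal.
\end{abstract}

\section{Introduction}

This paper determines how far the regularity of the multi-indexed quantum
mechanical systems extends into the complex plane. Odake and Sasaki \cite{os}
obtained these systems from the radial oscillator (L) and the
Darboux-P\"oschl-Teller potential (J) by deleting a finite set $\D$ of virtual
states. The eigenfunctions contain a ratio $P_{\D,n}(\eta)/\Xi_\D(\eta)$ of
two polynomials. The analytic core of their theorem is that $\Xi_\D$ has no
zero in the physical interval. Orthogonality, completeness and the fact that
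$P_{\D,n}$ has $n$ nodes all rest on it.

For L we prove that both statements about zeros hold in the whole sector
$|\arg\eta|<\pi/v$, and that no larger sector works for all admissible
parameters. If only type I states are deleted, $v$ is simply their number.
The sector is then independent of their degrees, although the degree $\ell$
of $\Xi_\D$ may be arbitrarily large. By comparison, positivity of the
coefficients of $\Xi_\D$ would give only the angle $\pi/\ell$. The idea is
that a zero of a Wronskian imposes several linear conditions on one auxiliary
function. Each condition allows us to divide out a linear factor, and an
averaged count of zeros limits the number of such divisions. For J we combine
the result for L with total positivity.

On the real line the theory is well developed. Admissible parameters were
studied by Dur\'an and P\'erez \cite{duran}, real zeros of Wronskians of
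eigenfunctions were counted in \cite{gg}, and the exceptional Jacobi operators
were classified in \cite{ggm}. For the one-indexed polynomials, zeros outside
the interval were studied in \cite{hs,gmm}. For general $\D$, Bonneux and
Kuijlaars \cite{bk} and Bonneux \cite{bon} showed that the simple zeros of
$\Xi_\D$ attract the extra zeros of $P_{\D,n}$ as $n\to\infty$; see \cite{sim}
for the rates. Those results do not say where the zeros of $\Xi_\D$ are, and we
know of no earlier sharp zero-free region for general $\D$. For the Wilson
and Askey-Wilson systems \cite{osaw} even orthogonality requires information
about complex zeros, and a zero-free strip is taken as a hypothesis, as in
\cite{odisc}.

Our tools have classical sources. Lemma~\ref{lem:mult} is a variant of
Laguerre's theorem on multipliers \cite{cc}. Counting zeros through real
projections and variation of the argument goes back to Schoenberg
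\cite{schoen} and to the complex Rolle theorems of \cite{voor}. The reduction
to one type of virtual state is due to Odake \cite{oequiv}.

Section two sets up the counting scheme. The main theorems are stated and
proved in section three, and section four treats the Wilson and Askey-Wilson
cases. Section five summarises the results and says what remains open.

\section{Averaging Scheme for Counting Zeros}

We write $\ff{d}{k}=d(d-1)\cdots(d-k+1)$ and $(b)_k=b(b+1)\cdots(b+k-1)$, and
$\|\chi\|$ is the distance from $\chi$ to $2\pi\mathbb{Z}$. For a power series
or a vector $F$ with coefficients $F_k$, the \emph{projection} $F^\varphi$
($0\le\varphi<\pi$) has the coefficients $\text{Re}(e^{-i\varphi}F_k)$.
For non-zero complex numbers $z,z'$,
\begin{equation}
 \text{meas}\{\varphi\in[0,\pi)\mid
 \text{Re}(e^{-i\varphi}z)\,\text{Re}(e^{-i\varphi}z')<0\}=\|\arg(z/z')\|.
 \label{angle}
\end{equation}

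Let $\mathcal{F}$ consist of the functions $F(\sigma)=\Pi(\sigma)$ and
$F(\sigma)=e^\sigma\Pi(\sigma)$, where $\Pi\neq0$ is a complex polynomial.
Let $r$ be the order of $F$ at $\sigma=0$, and let $Z(F)$ be the number of
zeros of $F$ \emph{outside} $(-\infty,0]$, with multiplicity. We use three
multipliers $F\mapsto\gamma F\eqdef\sum_k\gamma_kF_k\sigma^k$, in which $b>0$
and $d$ is an integer:
\begin{align*}
 \text{M1}:&\quad\gamma_k=k+b,\\
 \text{M2}:&\quad\gamma_k=d-k
   &&(d>r,\ F\text{ a polynomial of degree}\le d),\\
 \text{M3}:&\quad\gamma_k=\ff{d}{k}/(b)_k&&(d\ge r).
\end{align*}
In each case $\gamma F\in\mathcal{F}$ and $\gamma_r>0$.

\begin{lemma}\label{lem:mult}
If $F\in\mathcal{F}$ is real, then $Z(\gamma F)\le Z(F)$.
\end{lemma}

\begin{proof}
First let $F$ be a polynomial. For M1 the degree is unchanged. Rolle's theorem
for $|\sigma|^bF$, which vanishes at $0$, shows that the number of negative
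zeros does not decrease. For M2 apply Rolle's theorem to $|\sigma|^{-d}F$.
If $\deg F<d$, this function vanishes at $-\infty$ and the conclusion is the
same. If $\deg F=d$, at most one negative zero is lost, and the degree drops.

Next let $K\ge\max\{d,\deg F\}$. Apply M2 with $K,K-1,\ldots,d+1$ and M1 with
$b,b+1,\ldots,b+K-1$. Up to a constant, the resulting multiplier is
$\ff{d}{k}(b+K)_k/\bigl((b)_k\ff{K}{k}\bigr)$, which tends to M3 as
$K\to\infty$. By Hurwitz's theorem an upper bound for $Z$ survives in a
non-zero locally uniform limit. This proves the case M3. The approximation of
$e^\sigma\Pi$ by $(1+\sigma/K)^K\Pi$ extends M1 and M3 to all real
$F\in\mathcal{F}$.
\end{proof}

For complex $F\in\mathcal{F}$ define an averaged count and a phase,
\begin{equation*}
 \bar Z(F)\eqdef\int_0^\pi Z(F^\varphi)\,d\varphi,\qquad
 \chi(F)\eqdef\arg\frac{\text{lowest non-zero coefficient of }\Pi}
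 {\text{leading coefficient of }\Pi}\in\mathbb{R}/2\pi\mathbb{Z}.
\end{equation*}
Neither changes when $F$ is multiplied by a non-zero constant.

\begin{lemma}\label{lem:count}
Let $F\in\mathcal{F}$, let $w\ge\deg\Pi-r$ be an integer, and let
$\zeta\notin(-\infty,0]$. Then
\begin{align}
 \bar Z(F)+\|\chi(F)-w\pi\|&\le w\pi,\label{start}\\
 \bar Z(\gamma F)+\|\chi(\gamma F)-\chi(F)\|&\le\bar Z(F),\label{mult}\\
 \bar Z\bigl(F/(\sigma-\zeta)\bigr)+\|\arg(-\zeta)\|&\le\bar Z(F)
  \qquad\text{if }F(\zeta)=0,\label{div}\\
 \|\chi(F)\|&\le\bar Z(F).\label{end}
\end{align}
The division in \eqref{div} changes $\chi$ by $-\arg(-\zeta)$.
\end{lemma}

\begin{proof}
For almost all $\varphi$, $\Pi^\varphi$ has the same degree and order as
$\Pi$. Non-real zeros come in pairs, so $Z(F^\varphi)$ is odd exactly when the
lowest and the leading coefficient of $\Pi^\varphi$ have opposite signs.
By \eqref{angle} this happens on a set of measure $\|\chi(F)\|$, which gives
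\eqref{end}. Also $Z(F^\varphi)\le w$, and the two sides have different
parities on a set of measure $\|\chi(F)-w\pi\|$. This gives \eqref{start}.
In the same way $Z(\gamma F^\varphi)\le Z(F^\varphi)$ by Lemma~\ref{lem:mult}.
Since $\gamma_r>0$, the parities differ on a set of measure
$\|\chi(\gamma F)-\chi(F)\|$, and \eqref{mult} follows.

For \eqref{div}, remove from $\Pi$ its real linear factors with zeros in
$(-\infty,0]$, which does not affect $\bar Z$. For almost all $\varphi$ the
zeros of $\Pi^\varphi$ on $(-\infty,0]$ are then simple, and they are the
points where $\arg\Pi\equiv\varphi+\frac\pi2\pmod\pi$. Integration over
$\varphi$ gives
\begin{equation*}
 \bar Z(F)=\pi\deg\Pi-\int_{-\infty}^0
 \Bigl|\text{Im}\frac{\Pi'(\sigma)}{\Pi(\sigma)}\Bigr|\,d\sigma.
\end{equation*}
Now use the triangle inequality and
$\int_{-\infty}^0|\text{Im}(\sigma-\zeta)^{-1}|\,d\sigma=\pi-\|\arg(-\zeta)\|$.
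\end{proof}

The same averaging applies to sign changes of vectors.

\begin{lemma}\label{lem:pair}
Let $A$ and $B$ be real $v\times(m+1)$ matrices of rank $v$. Suppose that the
non-zero maximal minors of $A$ have one sign and that all maximal minors of
$B$ are positive. Let $T=\text{\rm diag}(T_0,\ldots,T_m)$, with $T_k\ne0$ and
$\sum_k\|\arg(T_{k+1}/T_k)\|<\pi$. Then $\det(ATB^{\mathsf T})\neq0$.
\end{lemma}

\begin{proof}
By the theorem of Gantmacher and Krein \cite{gk}, a real vector in the row
space of $A$ has at most $v-1$ sign changes, and a non-zero real vector in
$\ker B$ has at least $v$. Zero entries are ignored in both counts.
If the determinant vanishes, there is a vector $a\neq0$ in the complex row
space of $A$ with $Ta\in\ker B$. Apply the two bounds to the projections and
integrate. By \eqref{angle}, the angles between consecutive non-zero entries
add up to at most $(v-1)\pi$ for $a$, and to at least $v\pi$ for $Ta$.
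But $T$ changes this sum by less than $\pi$.
\end{proof}

The hypothesis on $A$ will be verified as follows.

\begin{lemma}\label{lem:tp}
For $0\le d\le m$ let $\xi_d\ne0$ be a real polynomial of degree $\le d$ with
$\mathcal{L}\xi_d=e_d\xi_d$, where $\mathcal{L}$ is a real linear operator.
Suppose that for each $n\le m$ the real polynomials of degree $\le n$ have a
basis $b^n_0,\ldots,b^n_n$ such that $b^{n-1}_k$ is a non-negative combination
of $b^n_k$ and $b^n_{k+1}$, and
\begin{equation}
 (\mathcal{L}-e_n)b^n_k=\alpha_kb^{n-1}_{k-1}-\alpha'_kb^{n-1}_k,\qquad
 \alpha_1,\ldots,\alpha_n,\alpha'_0,\ldots,\alpha'_{n-1}>0.
 \label{bidiag}
\end{equation}
Here the constants depend on $n$, and $\alpha_0=\alpha'_n=0$. Then for every
$S\subset\{0,\ldots,n\}$ the non-zero maximal minors of the coefficient matrix
of $(\xi_d)_{d\in S}$ in the basis $b^n$ have one sign.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n\notin S$, the matrix is that for $b^{n-1}$
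multiplied by a non-negative bidiagonal matrix, and the Cauchy-Binet formula
applies. Let $n\in S$ and $\xi_n=\sum_kx_kb^n_k$. By \eqref{bidiag},
$\alpha_{k+1}x_{k+1}=\alpha'_kx_k$, so we may assume that all $x_k>0$.
Writing $\xi_d=\sum_kx_kz_{d,k}b^n_k$, we get
\begin{equation}
 (e_d-e_n)\xi_d=\sum_k\alpha'_kx_k(z_{d,k+1}-z_{d,k})\,b^{n-1}_k.
 \label{diffs}
\end{equation}
Since $z_{n,k}=1$, subtraction of neighbouring columns gives, for
$k_1<k_2<\cdots$,
\begin{equation*}
 \det(z_{d,k_j})_{d\in S}=\pm\sum_{k_j\le l_j<k_{j+1}}
 \det(z_{d,l_j+1}-z_{d,l_j})_{d\in S\setminus\{n\}},
\end{equation*}
with a sign depending only on $|S|$. By \eqref{diffs} and the induction
hypothesis, the non-zero determinants on the right have one sign.
\end{proof}

\section{Multi-indexed Laguerre and Jacobi Polynomials}

We recall the definitions of \cite{os}. The non-empty index set
$\D=\{d^\ai_1,\ldots,d^\ai_M,d^\ait_1,\ldots,d^\ait_N\}$ consists of positive
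integers, distinct within each type. Put $y=\eta$ for L and $y=(1-\eta)/2$ for
J. The virtual states are represented by
\begin{align*}
 \text{L}:&\quad f^\ai_d=e^\eta L_d^{(g-\frac12)}(-\eta),&
   f^\ait_d&=y^{\frac12-g}L_d^{(\frac12-g)}(\eta),\\
 \text{J}:&\quad f^\ai_d=(1-y)^{\frac12-h}P_d^{(g-\frac12,\frac12-h)}(\eta),&
   f^\ait_d&=y^{\frac12-g}P_d^{(\frac12-g,h-\frac12)}(\eta).
\end{align*}
Let $f_\D$ be the list of those labelled by $\D$, and let $\W$ denote the
Wronskian. Then
\begin{align*}
 \Xi_\D(\eta)&\eqdef\W[f_\D]\,y^{(M+g-\frac12)N}\times
 \begin{cases}e^{-M\eta}&:\text{L}\\
 (1-y)^{(N+h-\frac12)M}&:\text{J}\end{cases},\\
 P_{\D,n}(\eta)&\eqdef\W[f_\D,L_n^{(g-\frac12)}]\,
 y^{(M+g+\frac12)N}e^{-M\eta}\qquad:\text{L}.
\end{align*}
Let $d^\ai$ and $d^\ait$ be the largest indices of the two types, taken to be
$-1$ if the type is absent. Define the positive integers
\begin{equation}
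 u\eqdef d^\ai+1-M+N,\qquad v\eqdef d^\ait+1+M-N,\qquad m\eqdef u+v-1.
\end{equation}
We work in the range
\begin{equation}
 g>d^\ait+\tfrac12\quad:\text{L, J},\qquad\qquad
 h>d^\ai+\tfrac12\quad:\text{J},
 \label{range}
\end{equation}
which contains that of \cite{os}. For J we exclude the special parameters at
which $\Xi_\D$ vanishes identically. Sectors do not include their vertex.

\begin{theorem}[L]\label{thm:L}
In the range \eqref{range} the following hold for every $\D$.
\begin{enumerate}
\item[\rm(a)] $\Xi_\D$ has no zeros in the sector $|\arg\eta|<\pi/v$.
\item[\rm(b)] For every $n\ge0$, $P_{\D,n}$ has exactly $n$ zeros in this
sector, and they are real and simple.
\item[\rm(c)] If $\pi/v$ is replaced by a larger number, each of {\rm(a)} and
{\rm(b)} fails for some $g$ in the range.
\end{enumerate}
\end{theorem}

\begin{theorem}[J]\label{thm:J}
In the range \eqref{range} the following hold for every $\D$.
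\begin{enumerate}
\item[\rm(a)] $\Xi_\D$ has no zeros in the lens
$\bigl|\arg\frac{1-\eta}{1+\eta}\bigr|<\pi/(u+v-1)$.
\item[\rm(b)] For each $\varepsilon>0$ there is a $\delta>0$, independent of
$g$ and $h$, such that $\Xi_\D$ has no zeros in either of the sets
\begin{equation*}
 \{|1-\eta|<\delta,\ |\arg(1-\eta)|\le\tfrac\pi v-\varepsilon\},\qquad
 \{|1+\eta|<\delta,\ |\arg(1+\eta)|\le\tfrac\pi u-\varepsilon\}.
\end{equation*}
\item[\rm(c)] The angles $\pi/v$ and $\pi/u$ in {\rm(b)} cannot be increased.
The angle in {\rm(a)} cannot be increased beyond $\pi/\max\{u,v\}$.
\end{enumerate}
\end{theorem}

\paragraph{Reduction to type I.}
Put $K=d^\ait+1$. Odake \cite[\S4]{oequiv} showed that, for generic
parameters, $\Xi_\D$ and $P_{\D,n}$ change only by constant factors when
$(g,h)$ is replaced by $(g-K,h+K)$ and $\D$ by the purely type I set
\begin{equation*}
 \bigl(\{0,\ldots,K-1\}\setminus\{K-1-d^\ait_j\}_{j}\bigr)\cup\{K+d^\ai_j\}_{j}.
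\end{equation*}
This set has $v$ elements, $1\le d_1<\cdots<d_v=m$. With $c=g-K+\frac12$ and
$\beta=h+K-\frac12$, the range \eqref{range} becomes $c>0$, $\beta>m$.
The type I polynomials, normalised at $y=0$, are
\begin{equation}
 \xi_d(y)=\sum_{k\ge0}\frac{\prod_{i=0}^{k-1}(e_d-e_i)}{k!\,(c)_k}\,y^k,\qquad
 e_d=\begin{cases}d&:\text{L}\\-d(d+s)&:\text{J}\end{cases},
 \label{xi}
\end{equation}
where $s\eqdef c-\beta$ for J. For L we put $s=0$.

Let $\Delta$ denote the Vandermonde product. By the Cauchy-Binet formula,
$\W[\xi_{d_1},\ldots,\xi_{d_v}]$ divided by its value at $y=0$ is
\begin{equation}
 \hat\Xi(y)=\sum_{\mathbf{k}}E_{\mathbf{k}}\,\Delta(\mathbf{k})
 \prod_{j=1}^v\frac{(c)_{j-1}}{k_j!\,(c)_{k_j}}\;y^{|\mathbf{k}|},\qquad
 E_{\mathbf{k}}\eqdef
 \frac{\det\bigl(\prod_{i<k_j}(e_{d_l}-e_i)\bigr)_{j,l}}
 {\Delta(e_{d_1},\ldots,e_{d_v})}.
 \label{expand}
\end{equation}
The sum is over $0\le k_1<\cdots<k_v$ with $k_j\le d_j$, and
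$|\mathbf{k}|\eqdef\sum_j(k_j-j+1)$. The largest value of $|\mathbf{k}|$ is
$\ell$, attained only at $k_j=d_j$. Each $E_{\mathbf{k}}$ is a homogeneous
polynomial of degree $|\mathbf{k}|$ in the $e_i$, so \eqref{expand} defines
$\hat\Xi$ even when two of the $e_{d_l}$ coincide. By continuity in the
parameters, $\Xi_\D\propto\hat\Xi$ throughout \eqref{range}. For L, Kummer's
transformation gives $e^{-\eta}L_n^{(c-1)}(\eta)\propto\xi_{-c-n}(\eta)$,
with $\xi_d$ defined by the series \eqref{xi} for all real $d$. Hence
\begin{equation}
 P_{\D,n}\propto e^\eta\,\W[\xi_{d_1},\ldots,\xi_{d_v},\xi_{-c-n}].
 \label{Pw}
\end{equation}

\paragraph{Proof of Theorem \ref{thm:L}(a).}
Let $\eta\neq0$ be a zero of $\Xi_\D$ off the negative axis. By conjugation we
may take $\theta\eqdef\arg\eta\in[0,\pi)$. There are constants $p_j$, not all
zero, with $\sum_{j<v}p_j\eta^j\xi_d^{(j)}(\eta)=0$ for $d=d_1,\ldots,d_v$.
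Put $p(k)=\sum_jp_j\ff{k}{j}$. By \eqref{xi} these conditions read
\begin{equation}
 \Phi_d[a](\eta)=0,\qquad\text{where}\quad
 \Phi_d[a](\sigma)\eqdef\sum_ka_k\ff{d}{k}\sigma^k,\quad
 a_k\eqdef\frac{p(k)}{k!\,(c)_k}.
 \label{cond}
\end{equation}

The key point is that one condition can be divided out without losing the
others. If $\Phi_d[a](\eta)=0$, define $\tilde a_k$ by
\begin{equation}
 \frac{\Phi_d[a](\sigma)}{\sigma-\eta}=\sum_k\tilde a_k\ff{d}{k+1}\sigma^k
 =d\,\Phi_{d-1}[\tilde a](\sigma).
 \label{quot}
\end{equation}
Then $a_k=\tilde a_{k-1}+\eta(k-d)\tilde a_k$ whenever $\ff{d}{k+1}\neq0$,
with $\tilde a_{-1}=0$. Let $d'$ be a non-negative integer, smaller than $d$
if $d>0$. From $\ff{(d')}{k+1}=(d'-k)\ff{(d')}{k}$ we obtain
\begin{equation}
 \Phi_{d'}[a](\eta)=\eta\,(d'-d)\,\Phi_{d'}[\tilde a](\eta).
 \label{persist}
\end{equation}

Start with
\begin{equation}
 F(\sigma)=\sum_k\frac{p(k)}{k!}\sigma^k=e^\sigma\sum_jp_j\sigma^j .
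 \label{F}
\end{equation}
Let $r$ be its order at $0$ and put $w=v-r\ge1$. By \eqref{start},
$\bar Z(F)\le(w-1)\pi$. The multiplier M3 turns $F$ into $\Phi_{d_v}[a]$,
which we divide by $\sigma-\eta$. Multipliers M2 turn the quotient
\eqref{quot} into a constant multiple of $\Phi_{d_{v-1}}[\tilde a]$. By
\eqref{persist} this vanishes at $\eta$, so we can divide again. We continue
through the $w$ indices $d_v,\ldots,d_{r+1}$. They all exceed $r$, and the
order at $0$ stays equal to $r$, so all the multipliers are allowed.

By \eqref{mult} the multipliers do not increase $\bar Z$. By \eqref{div} each
division lowers it by at least $\pi-\theta$. Therefore
\begin{equation}
 w(\pi-\theta)\le(w-1)\pi,\qquad\text{that is,}\qquad
 \theta\ge\frac\pi w\ge\frac\pi v.
 \label{final}
\end{equation}
This proves (a).\qed

\paragraph{Proof of Theorem \ref{thm:L}(b).}
For $c>0$ the oscillation theorem shows that $P_{\D,n}$ has exactly $n$
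positive zeros, all simple \cite[\S6.1]{bk}. Let $\eta$ be a zero with
$0<\theta=\arg\eta<\pi$. By \eqref{Pw} there is a polynomial $p\ne0$ of degree
$\le v$ for which \eqref{cond} holds at $d=d_1,\ldots,d_v$ and also at
$d=-c-n$. Define $F$ by \eqref{F} and put $w=v-r\geq0$.

Since $(c+n)_k/(c)_k=(k+c)_n/(c)_n$, a product of $n$ multipliers M1 turns $F$,
up to a constant, into
\begin{equation*}
 \sum_ka_k(c+n)_k\sigma^k=\Phi_{-c-n}[a](-\sigma).
\end{equation*}
This function vanishes at $\sigma=-\eta$. By \eqref{quot} its quotient by
$\sigma+\eta$ is a constant multiple of $\sum_k\tilde a_k(c+n+1)_k\sigma^k$.
If $w\ge1$, M3 with $b=c+n+1$ turns the latter into $\Phi_{d_v}[\tilde a]$.
By \eqref{persist} the sequence $\tilde a$ satisfies the conditions at
$d_1,\ldots,d_v$, so we can make $w$ divisions by $\sigma-\eta$ as before.

Now follow the phase $\chi$ along this chain. Join the points
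\begin{equation*}
 w\pi,\quad\chi(F),\quad\ldots,\quad\chi(\text{last function}),\quad0
\end{equation*}
of $\mathbb{R}/2\pi\mathbb{Z}$ successively by shortest arcs. Let $L_+$ and
$L_-$ be the total lengths travelled in the positive and negative directions.
Adding the inequalities of Lemma~\ref{lem:count}, and comparing the end points
of the path, we find
\begin{equation*}
 L_++L_-\le w\pi,\qquad L_+-L_-\equiv w\pi\pmod{2\pi}.
\end{equation*}
The division by $\sigma+\eta$ changes $\chi$ by $-\theta$, so $L_->0$. Hence
$L_+-L_-<w\pi$, and the congruence forces $L_+-L_-\le(w-2)\pi$. It follows that
$L_+\le(w-1)\pi$. Each division by $\sigma-\eta$ changes $\chi$ by
$+(\pi-\theta)$, so $w(\pi-\theta)\le L_+$. Thus $w\ge1$ and \eqref{final}
holds again.\qed

\paragraph{Proof of Theorem \ref{thm:J}(a).}
By Hurwitz's theorem and the continuity of $\hat\Xi$ we may assume that the
$e_{d_j}$ are distinct. We have $\mathcal{L}\xi_d=e_d\xi_d$ for
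$\mathcal{L}=y(1-y)\partial_y^2+(c-(s+1)y)\partial_y$. The basis
$b^n_k=y^k(1-y)^{n-k}$ satisfies $b^{n-1}_k=b^n_k+b^n_{k+1}$ and
\begin{equation*}
 (\mathcal{L}-e_n)b^n_k=k(k+c-1)\,b^{n-1}_{k-1}-(n-k)(\beta-n+k)\,b^{n-1}_k.
\end{equation*}
Since $c>0$ and $\beta>m$, Lemma~\ref{lem:tp} applies to the coefficient matrix
$A$ of $\xi_{d_1},\ldots,\xi_{d_v}$ in the basis $b^m$.

Put $t=y/(1-y)=(1-\eta)/(1+\eta)$, so that $b^m_k=(1-y)^mt^k$. Up to a constant
and powers of $y$ and $1-y$, the Wronskian is $\det(ATB^{\mathsf T})$ with
$T_k=t^k$ and $B_{jk}=k^j$ ($0\le j<v$). The maximal minors of $B$ are positive
Vandermonde determinants. By Lemma~\ref{lem:pair} the Wronskian does not vanish
when $m|\arg t|<\pi$.\qed

\paragraph{Proof of Theorems \ref{thm:L}(c) and \ref{thm:J}(c).}
Split \eqref{expand} into the terms with $k_1=0$ and those with $k_1\ge1$.
In the latter $E_{\mathbf{k}}$ is divisible by $\prod_je_{d_j}$, because
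$e_0=0$. Homogeneity of $E_{\mathbf{k}}$ now gives
\begin{equation}
 \hat\Xi(y)=X(\rho y)+\kappa\,y^v\,Y(\rho y),\qquad
 \rho\eqdef\frac{1+|s|}{1+c},\quad
 \kappa\eqdef\frac{\prod_je_{d_j}}{v!\,(c)_v}.
 \label{split}
\end{equation}
Here $X$ and $Y$ are polynomials of degree $\le\ell$ with $X(0)=Y(0)=1$.
Their coefficients are bounded uniformly in $c>0$ and $s$, since their
denominators contain only factors $c+i$ with $i\ge1$.

Let $c\downarrow0$, with $\beta>m$ fixed in the case J. Then $\rho$ stays
bounded and $\kappa\to+\infty$, so $\hat\Xi(\kappa^{-1/v}z)\to1+z^v$.
Thus $\hat\Xi$ has a simple zero $y\to0$ with $|\arg y|\to\pi/v$.
This proves the optimality of Theorem~\ref{thm:L}(a). For L, every simple zero
of $\Xi_\D$ outside $[0,\infty)$ is a limit of zeros of $P_{\D,n}$ as
$n\to\infty$ \cite[\S6]{bk}, so Theorem~\ref{thm:L}(b) is optimal too.

For J the end point $\eta=-1$ is covered by the symmetry
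$(\eta,g,h,\ai,\ait)\to(-\eta,h,g,\ait,\ai)$, which exchanges $u$ and $v$.
The statement on the lens follows from those on the two end points.\qed

\paragraph{Proof of Theorem \ref{thm:J}(b).}
By the same symmetry it suffices to treat $\eta=1$. Suppose that, along some
sequence of parameters, $\hat\Xi$ has zeros $y\to0$ with
$|\arg y|\le\pi/v-\varepsilon$. After passing to a subsequence, either
$\rho y\to0$ or $|\rho y|$ is bounded away from $0$.

If $\rho y\to0$, then \eqref{split} gives $\kappa y^v\to-1$. The bound on
$\arg y$ forces $\kappa<0$ eventually. Then $\hat\Xi(2|y|)\to1-2^v<0$, whereas
$\hat\Xi(0)=1$. So $\hat\Xi$ has a zero in $(0,1)$, contrary to part (a).

In the other case $\rho\to\infty$. Since $s<c$, this means $s\to-\infty$, and
so $e_d/(1+|s|)\to d$. Put $G(z)=\frac c{1+c}\hat\Xi(z/\rho)$, and let
$G_{\text{L}}$ be the polynomial defined in the same way for L with the same
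$c$. By \eqref{expand}, $G-G_{\text{L}}\to0$. The same formula shows that the
coefficients of $G_{\text{L}}$ are bounded for $0<c<\infty$, and that its
coefficient of $z^\ell$ is bounded away from $0$. Along a subsequence,
therefore, $G$ and $G_{\text{L}}$ converge to one polynomial of exact degree
$\ell$. By Theorem~\ref{thm:L}(a) and Hurwitz's theorem it has no zeros in
$|\arg z|<\pi/v$. But the zeros $\rho y$ of $G$ stay bounded, because
$\deg G\le\ell$, and so they accumulate at a point of this sector.
This is a contradiction.\qed

\section{Multi-indexed Wilson and Askey-Wilson Polynomials}

For the Wilson (W) and Askey-Wilson (AW) systems we rescale $x$ so that the
difference equation has step $i$. Put $[s]=s$, $q=1$ for W, and $[s]=1-q^s$,
$0<q<1$ for AW. We use the coordinate $\eta(x)=[ix][-ix]$, for which
$[s+ix][s-ix]=[s]^2+q^s\eta$. By \cite{oequiv} every index set is again
equivalent to a type I set, $1\le d_1<\cdots<d_v=m$.

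Let $\lambda_1,\ldots,\lambda_4$ be the parameters of \cite{osaw} and let
$\mu=(1-\lambda_1,1-\lambda_2,\lambda_3,\lambda_4)$. The virtual state
polynomial $\xi_d$ is the eigenpolynomial, with eigenvalue
$e_d=q^{-d}[d][d-1+\sum_j\mu_j]$, of
\begin{equation*}
 \mathcal{L}f=\sum_\pm V(\pm x)\bigl(f(x\mp i)-f(x)\bigr),\qquad
 V(x)=\frac{\prod_{j=1}^4[\mu_j+ix]}{[2ix][2ix+1]}.
\end{equation*}
With $ix_l=ix+l-\frac{v+1}2$ ($1\le l\le v$), the denominator polynomial is
\begin{equation*}
 \Xi_\D\propto\text{C}[\xi_{d_1},\ldots,\xi_{d_v}],\qquad
 \text{C}[f_1,\ldots,f_v]\eqdef
 \frac{\det\bigl(f_j(\eta(x_l))\bigr)}{\det\bigl(\eta(x_l)^{j-1}\bigr)}.
\end{equation*}

\begin{theorem}\label{thm:AW}
Let $\lambda_1>m+1-\frac v2$ and $\lambda_2>\frac v2$. Assume one of the
following.
\begin{enumerate}
\item[\rm(A)] The case is AW, $-q^{v/2}<q^{\lambda_3}<0$ and
$-1<q^{\lambda_4}<0$.
\item[\rm(B)] The case is W or AW, $\lambda_3$ and $\lambda_4$ are real or
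complex conjugate, and their real parts exceed
$\max\{\lambda_1,\lambda_2\}-1$.
\end{enumerate}
Then $\Xi_\D(\eta(x))\neq0$ for $|\text{\rm Im}\,x|\le\frac12$.
\end{theorem}

This is the sufficient condition of \cite{osaw,odisc} for the hermiticity of
the deformed Hamiltonian. The orthogonality relations of \cite{osaw} therefore
hold in these ranges without any hypothesis on zeros.

\begin{proof}
Put $\pi_k(s)=\prod_{j=0}^{k-1}[s+j+ix][s+j-ix]$. In case (A) take
$b^n_k=\pi_k(\mu_1)\pi_{n-k}(\mu_3)$. In case (B) omit the factors
$\pi$ built from $\mu_3$, here and below. In case (A) the linear factors from
$\mu_1$ and from $\mu_3$ have slopes of opposite signs, and their constant
terms are non-negative and positive, respectively. Hence $b^n$ is a basis and
$b^{n-1}_k$ is a non-negative combination of $b^n_k$ and $b^n_{k+1}$.
In case (B) both facts are obvious.

The polynomial $(\mathcal{L}-e_n)b^n_k$ has degree $<n$, and degree $\le k$ in
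case (B). It is divisible by $\pi_{k-1}(\mu_1)\pi_{n-k-1}(\mu_3)$, where
$\pi_{-1}=1$. So it has the form \eqref{bidiag}. Evaluation at
$ix=\mu_1+k-1$, first for generic parameters, gives
\begin{equation*}
 \alpha_k=[-k]\prod_{j\ne1}[\mu_1+\mu_j+k-1]\times
 \begin{cases}
 \dfrac{[\mu_3+\mu_1+n-1][\mu_3-\mu_1-k]}
       {[\mu_3+\mu_1+k-1][\mu_3-\mu_1+n-2k]}&:\text{(A)}\\[6pt]
 1&:\text{(B)}\end{cases}.
\end{equation*}
The factors $[-k]$ and $[\mu_1+\mu_2+k-1]$ are negative, and the product of the
others is positive. So $\alpha_k>0$. In case (A), $-\alpha'_k$ is obtained by
exchanging $\mu_1\leftrightarrow\mu_3$ and $k\leftrightarrow n-k$, and it has
exactly one negative factor. In case (B),
$\alpha'_k=q^{-n}[n-k][n+k-1+\sum_j\mu_j]>0$. Thus Lemma~\ref{lem:tp} applies to
the coefficient matrix $A$ of the $\xi_{d_j}$ in the basis $b^m$. This matrix
has rank $v$, since we exclude $\Xi_\D\equiv0$ as before.

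Put $\mu_j^*=\mu_j-\frac{v-1}2$ and $T_k=\pi_k(\mu^*_1)\pi_{m-k}(\mu_3^*)$.
We claim that
\begin{equation}
 \text{C}[b^m_{k_1},\ldots,b^m_{k_v}]=B_{\mathbf{k}}\,
 \frac{T_{k_1}\cdots T_{k_v}}{\prod_{j<v}\pi_j(\mu_1^*)\pi_j(\mu_3^*)},
 \qquad B_{\mathbf{k}}>0.
 \label{caso}
\end{equation}
At $ix=\mu_1^*+t$ ($t=0,1,\ldots$), every column with $k_j>t$ vanishes in the
rows $l\ge v-t$. So the determinant vanishes there to order at least
$\#\{j\mid k_j>t\}-\#\{j\mid j-1>t\}$. The same argument applies to $\mu_3^*$.
For generic parameters the fraction in \eqref{caso} therefore divides the left
side, whose degree is no larger. This gives \eqref{caso} with a constant
$B_{\mathbf{k}}$, and by continuity it does so for all parameters. In case (B)
the leading coefficients show that $B_{\mathbf{k}}>0$. In case (A) the
constant is continuous in $q^{\mu_3}\le0$ and is non-zero, because the $b^m_k$
are independent. At $q^{\mu_3}=0$ it has the value of case (B). This proves the
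claim.

By \eqref{caso} the numbers $B_{\mathbf{k}}$ satisfy the Pl\"ucker relations,
so they are the maximal minors of a real matrix $B$. By the Cauchy-Binet
formula it remains to show that $\det(ATB^{\mathsf T})\ne0$ and that the
linear factors in \eqref{caso} do not vanish.

Let $x=x'+ix''$ with $0\le x''\le\frac12$. The assumption on $\lambda_1$ gives
$\mu_1^*+m-1<-\frac12$. Up to positive constants, the linear factors of
$\pi_m(\mu_1^*)$ are therefore $[s+ix][s-ix]$, with values $s>\frac12$ spaced
by $1$. They are non-zero and have the arguments
$\omega(s-x'')-\omega(s+x'')$, where $\omega(\tau)=\arg[\tau+ix']$.
The function $\omega$ is monotone on $\tau>0$ and varies by less than $\pi/2$
on each compact interval. The intervals $(s-x'',s+x'')$ are disjoint, so the
moduli of these arguments add up to less than $\pi/2$. In case (A) the same
holds for $\pi_m(\mu_3^*)$, after a shift of $x'$ by half a period, because
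$|q^{\mu_3^*}|<q^{1/2}$. Hence $\sum_k\|\arg(T_{k+1}/T_k)\|<\pi$, and
Lemma~\ref{lem:pair} completes the proof.
\end{proof}

\section{Summary and Comments}

The nodelessness theorem behind the multi-indexed polynomials has been extended
from the real interval to complex domains. For the deformed radial oscillator
$\eta=x^2$. Its potential and all its eigenfunctions are therefore holomorphic
in $|\arg x|<\pi/(2v)$, and the label $n$ counts all the zeros of the
eigenfunction in this sector. For no index set can the sector be enlarged
uniformly in $g$. A simple illustration is $\D=\{1^\ai,2^\ai\}$, for which
$v=2$ and $\Xi_\D\propto(\eta+c)^2+c$. Its zeros $-c\pm i\sqrt c$ lie in the
left half plane, and their arguments tend to $\pm\pi/2$ as $c\downarrow0$.

For J the result is less complete. The angles at the two end points are exact.
The optimal angle of the lens lies between $\pi/(u+v-1)$ and
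$\pi/\max\{u,v\}$. These bounds differ by a factor less than two, and they
agree for the one-indexed polynomials. We expect the upper bound to be the true
value, but have not proved it. The obstacle is that passing from $\xi_d$ to
$\xi_{d-1}$ multiplies the $k$-th coefficient by a multiple of
$(d-k)/(d+s-1+k)$, a multiplier not covered by Lemma~\ref{lem:mult}.
The analogue of Theorem~\ref{thm:L}(b) for J is also left open. The ranges in
Theorem~\ref{thm:AW} are sufficient, and we do not claim that they are
necessary.

\end{document}
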